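# The excluded minors for signed graphs with Colin de Verdière parameter ν at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arav, Hall, Li and van der Holst characterized the signed graphs with $\nu\le2$ by two excluded minors, and conjectured a list of seven excluded minors for $\nu\le3$. We determine the excluded minors for $\nu\le 3$. There are exactly nine: the conjectured seven, and signed squares of the cycles of lengths 7 and 8. In particular the conjecture is false. We also prove, for every $d\ge2$, that a minor-minimal signed graph with $\nu\ge d$ has maximum degree at most $2d-2$, which is sharp. The proofs use no decomposition theorem and no computer search.

## 1. Introduction

A *signed graph* $G$ is a loopless multigraph $(V,E)$ in which each edge $e$ is *even* ($\sigma_e=1$) or *odd* ($\sigma_e=-1$). A cycle is odd if it has an odd number of odd edges. *Switching* reverses the signs on an edge cut. We identify signed graphs up to isomorphism and switching, so a signing is determined by the parities of the cycles in a basis of the cycle space. A *minor* is obtained by deleting edges and vertices, switching, and contracting even edges. Degrees count edges, and $N(v)$ and $N[v]$ are the open and closed neighbourhoods of $v$.

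Let $S(G)$ be the set of matrices
$$D-\sum_{e=uv}\sigma_e\,\omega_e\,(\mathbf e_u\mathbf e_v^T+\mathbf e_v\mathbf e_u^T),\qquad D\text{ real diagonal},\quad \omega_e>0 .$$
A matrix $A\in S(G)$ has the *Strong Arnold Property* (SAP) if $X=0$ is the only symmetric matrix with $AX=0$ that vanishes on the diagonal and on all adjacent pairs. The parameter $\nu(G)$, introduced in [1], is the largest nullity of a positive semidefinite (PSD) matrix in $S(G)$ with the SAP. It is minor-monotone [1]. We call $G$ *$d$-critical* if $\nu(G)\ge d$ and every proper minor has $\nu<d$.

### Previous results

Arav, Hall, Li and van der Holst proved that $\nu(G)\le1$ if and only if $G$ has no odd cycle [1]. They also proved that $\nu(G)\le2$ if and only if $G$ has no $K_4^o$ or $K_3^=$ minor [2]. Here $K_n^o$ is $K_n$ with all edges odd, and $K_n^=$ has one edge of each sign between every two of its $n$ vertices. Their proof uses a decomposition theorem of Gerards, which rests on Seymour's decomposition of regular matroids. Tanigawa [9] gave another proof.

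In [2] they conjectured that the excluded minors for $\nu\le3$ are $K_5^o$ and the signed graphs obtainable from $K_4^=$ by $\Delta Y$- and $Y\Delta$-transformations. Partial results were announced in [3], where the characterization is stated to be open, and in [6], which treats projective signed graphs. For the unsigned parameter, the multigraphs with $\nu\le3$ were characterized by van der Holst [5]; see also Oba and Tanigawa [8].

### New results

A *$\Delta Y$-transformation* takes an even triangle, switches so that its edges are even, deletes them, and joins a new vertex to its three vertices by even edges. A *$Y\Delta$-transformation* is the inverse operation.

Partition the edges of $K_4^=$ into four even triangles, where superscripts give the signs:
$$\begin{aligned}\Delta_1&=\{12^+,13^+,23^+\},&\Delta_2&=\{12^-,14^+,24^-\},\\ \Delta_3&=\{13^-,14^-,34^+\},&\Delta_4&=\{23^-,24^+,34^-\}.\end{aligned}$$
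For $0\le k\le4$, let $F_{4+k}$ be obtained by applying $\Delta Y$ to $\Delta_1,\dots,\Delta_k$. Thus $F_4=K_4^=$, and $F_8$ is the cube with all six faces odd.

For $n\ge5$, the squared cycle $C_n^2$ has vertex set $\mathbb Z_n$, *rim edges* $\{i,i+1\}$ and *chords* $\{i,i+2\}$. The rim and the $n$ *consecutive triangles* $\{i,i+1,i+2\}$ form a basis of its cycle space. Let $R_n$ be the signing in which all these cycles are odd. Thus $R_5=K_5^o$, $R_7$ is the complement of the 7-cycle with all edges odd, and $R_8$ is the square antiprism with all ten faces odd.

**Theorem 1.** *A signed graph has $\nu\le3$ if and only if it has no minor in*
$$\mathcal F=\{F_4,F_5,F_6,F_7,F_8,\ R_5,R_6,R_7,R_8\}.$$
*All nine members of $\mathcal F$ are 4-critical.*

The list conjectured in [2] is $\mathcal F\setminus\{R_7,R_8\}$. So $R_7$ and $R_8$ are counterexamples, and they are the only minimal ones.

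**Theorem 2.** *For $d\ge2$, every $d$-critical signed graph has maximum degree at most $2d-2$. The bound is attained by $K_d^=$.*

The proof varies an optimal matrix in one or two rows at a time. Varying one row reduces the problem to simple, 4-regular, 4-connected graphs (Section 4). Varying two rows produces two small cuts between any two nonadjacent vertices (Section 5). These cuts force a squared cycle (Section 6).

Besides Menger's theorem and the two results quoted from [1], we use the following.

- **Steinitz's theorem** (see [4]). A set that positively spans an $r$-dimensional real vector space has a positively spanning subset of size at most $2r$.
- **The Lovász–Saks–Schrijver theorem** [7]. The vertices of a $d$-connected graph on $n$ vertices can be assigned vectors in $\mathbb R^{n-d}$ so that nonadjacent vertices receive orthogonal vectors and any $n-d$ of the vectors are linearly independent.

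## 2. Preliminaries

Let $\bar S(G)$ be defined like $S(G)$, but with $\omega_e\ge0$. Let $\mathcal L(G)$ be the space of symmetric matrices vanishing on distinct nonadjacent pairs. We write $A[U]$ for a principal submatrix, $A[U,U']$ for a general submatrix, and $A^+$ for the Moore–Penrose inverse.

A *$d$-witness* for $G$ is a PSD matrix in $S(G)$ of nullity $d$ with the SAP. The set $S(G)$ is open in $\mathcal L(G)$, and the SAP is an open condition. Hence a PSD matrix in $\mathcal L(G)$ of nullity $d$ that is close enough to a $d$-witness is again a $d$-witness.

Let $A$ be PSD of nullity $d$, and let the columns of $P$ be a basis of $\ker A$. The rows $p_v\in\mathbb R^d$ of $P$ form a *frame* of $A$. A symmetric bilinear form $Q$ on $\mathbb R^d$ *annihilates* $G$ if $Q(p_u,p_v)=0$ whenever $u$ and $v$ are equal or adjacent. The symmetric solutions of $AX=0$ are the matrices $PQP^T$. This gives the standard reformulation: **the SAP holds if and only if no nonzero form annihilates $G$.**

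We use four elementary facts about such a matrix $A$.

**(A)** The kernel of $A[V\setminus S]$ consists of the restrictions of the vectors in $\ker A$ that vanish on $S$. So the images of the $p_u$ in $\mathbb R^d/\operatorname{span}p(S)$ form a frame of $A[V\setminus S]$. This submatrix is positive definite exactly when $p(S)$ spans $\mathbb R^d$.

**(B)** If $A$ is a $d$-witness for $G$, then $A[V\setminus S]$ is a $(d-\operatorname{rank}p(S))$-witness for $G-S$. Indeed, a form on the quotient that annihilates $G-S$ pulls back to one that annihilates $G$. In particular, a $d$-critical graph has $\nu=d$, and its $d$-witnesses have no zero frame vectors.

**(C)** The kernel of a witness does not contain nonzero vectors $x,y$ whose supports are disjoint and joined by no edge. Otherwise $xy^T+yx^T$ violates the SAP.

**(D)** Let $G*v$ be obtained from $G-v$ by adding an edge $ab$ of sign $\sigma_e\sigma_f$ for every pair of edges $e=va$, $f=vb$ with $a\ne b$. If $A\in S(G)$ and $A_{vv}>0$, then the Schur complement $A/v$ is a PSD matrix in $S(G*v)$ with frame $(p_u)_{u\ne v}$. Moreover,
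$$p_v=A_{vv}^{-1}\sum_{e=vu}\sigma_e\omega_e\,p_u .$$

The next lemma is a one-sided form of Colin de Verdière's transversality argument.

**Lemma 3.** *Let $A\in\bar S(G)$ be PSD of nullity $d$, with frame $p$. Suppose that $Q=0$ is the only form with $Q(p_v,p_v)=0$ for all vertices $v$ and $\sigma_eQ(p_u,p_v)\ge0$ for all edges $e=uv$. Then $\nu(G)\ge d$.*

*Proof.* Take $P$ with orthonormal columns. By hypothesis, the convex cone $\{P^TMP:M\in\bar S(G)\}$ lies in no half-space, so it contains every symmetric $d\times d$ matrix. Since $S(G)+\bar S(G)\subseteq S(G)$, there is $M\in S(G)$ with $P^TMP=0$.

For $A'\in\mathcal L(G)$ near $A$, let $\Phi(A')$ be the Schur complement of $A'$ onto $\ker A$, with respect to the decomposition $\ker A\oplus\operatorname{im}A$. Then $A'$ is PSD of nullity $d$ exactly when $\Phi(A')=0$. The derivative of $\Phi$ at $A$ is the surjective map $M'\mapsto P^TM'P$.

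By the implicit function theorem, $\Phi^{-1}(0)$ contains a curve $A+s(M+O(s))$. For small $s>0$ this curve lies in $S(G)$. No nonzero form annihilates $G$ in the frame $p$, so the matrices on the curve have the SAP for small $s$. ∎

The next two lemmas use the Schur complement arguments of [2].

**Lemma 4.** *A $\Delta Y$-transformation does not decrease $\nu$.*

*Proof.* Let $A$ be a witness for $G$. Let the triangle have vertices $1,2,3$ and even edges with weights $\omega_{ij}$. Choose $t$, positive on $\{1,2,3\}$ and zero elsewhere, with $t_it_j=\omega_{ij}$. Then
$$\begin{pmatrix}1&-t^T\\-t&A+tt^T\end{pmatrix}$$
lies in $S(G')$ for the new graph $G'$, and is PSD with the same nullity as $A$. The new vertex has frame vector $\sum_j t_jp_j$.

If $Q$ annihilates $G'$, then $\sum_{j\ne i}t_jQ(p_i,p_j)=0$ for $i=1,2,3$. These equations force $Q(p_i,p_j)=0$ on the triangle. So $Q$ annihilates $G$, and $Q=0$. ∎

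**Lemma 5.** *Let $d\ge3$. Let $\mathcal H$ be a set of signed graphs without even 2-cycles that is closed under $\Delta Y$. If some signed graph has $\nu\ge d$ and no minor in $\mathcal H$, then some such graph is $d$-critical and has minimum degree at least four.*

*Proof.* Choose such a graph $G$ with the fewest vertices, and then the fewest edges. It is $d$-critical. Let $A$ be a $d$-witness, and suppose that $\deg v\le3$.

If $A_{vv}=0$, then row $v$ is zero. Each neighbour is then joined to $v$ by edges of both signs, so $|N[v]|\le2$. The kernel contains $\mathbf e_v$ and a nonzero vector vanishing on $N[v]$, contrary to (C). Hence $A_{vv}>0$.

The set $N(v)$ is a clique in $G*v$. So a form annihilating $G*v$ vanishes on $\operatorname{span}p(N(v))$, which contains $p_v$, and therefore annihilates $G$. By (D), $\nu(G*v)\ge d$. By the choice of $G$, the graph $G*v$ has a minor $F\in\mathcal H$.

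If $v$ has at most two neighbours, then $G*v$ is a minor of $G$, a contradiction. Otherwise $G$ arises from $G*v$ by $\Delta Y$ on an even triangle $\Delta$. Express $F$ as the result of contracting a forest in a subgraph of $G*v$, with no loops created.

For each $e\in\Delta$, the graph $(G*v)-e$ is a minor of $G$, so the subgraph contains all of $\Delta$. No edge of $\Delta$ is contracted, since $F$ has no loop or even 2-cycle. Thus $\Delta$ is an even triangle of $F$. The same deletions and contractions in $G$ produce a $\Delta Y$-transform of $F$. This lies in $\mathcal H$, a contradiction. ∎

## 3. The nine graphs

**Lemma 6.** *The set $\mathcal F$ is closed under $\Delta Y$, and each member has $\nu\ge4$.*

*Proof.* In a graph $F_k$, any triangle through a new vertex is odd, because its third edge is parallel to a removed edge and has the opposite sign. So a further $\Delta Y$ uses a triangle of $K_4^=$.

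Edge-disjoint even triangles of $K_4^=$ have different vertex sets. After relabelling, any sequence of them therefore uses the triples $123,124,134,234$ in that order. Switching makes the first triangle $\Delta_1$, and switching at $4$ if necessary makes the second $\Delta_2$. The third and fourth are then forced to be $\Delta_3$ and $\Delta_4$. Thus every $\Delta Y$-transform of $F_k$ is $F_{k+1}$, and $F_8$ has none.

The graphs $R_5,R_7,R_8$ have no even triangle. The even triangles of $R_6$ are $024$ and $135$. Transforming both gives the cube with all faces odd, which is $F_8$. Since $F_8$ is vertex-transitive up to switching, transforming just one gives $F_7$. This proves closure.

The zero matrix is a 4-witness for $F_4$, so $\nu(F_k)\ge4$ by Lemma 4.

For $R_n$, let $U$ be the signed cyclic shift with $U_{j,j+1}=1$ for $0\le j<n-1$ and $U_{n-1,0}=-1$. The eigenvalues of $J=U+U^T$ are $2\cos(k\pi/n)$ for odd $k$, and the two largest each have multiplicity two. So
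$$A=\bigl(J-2\cos\tfrac{\pi}{n}\,I\bigr)\bigl(J-2\cos\tfrac{3\pi}{n}\,I\bigr)=U^2+U^{-2}-\beta J+\gamma I$$
is PSD of nullity four. Here $\gamma\in\mathbb R$, and $\beta=4\cos\frac\pi n\cos\frac{2\pi}n>0$ for $n\ge5$. Exactly one rim edge has a positive entry, and the entries on each consecutive triangle have product $\beta^2>0$. Hence $A\in S(R_n)$.

A frame of $A$ is $p_j=(\cos\theta_j,\sin\theta_j,\cos3\theta_j,\sin3\theta_j)$ with $\theta_j=j\pi/n$. Any four of these vectors are independent, because a nonzero homogeneous cubic in $\cos\theta,\sin\theta$ has at most three zeros in $[0,\pi)$. If $Q$ annihilates $R_n$, then $Q(p_j,\cdot)$ vanishes on the spanning set $p(N(j))$ for every $j$. So $Q=0$, and $A$ has the SAP. ∎

Let $R_n'$ be the signing of $C_n^2$ with all consecutive triangles odd and the rim even.

**Lemma 7.** *For $n\ge7$, $R_n$ has an $R_{n-2}'$ minor and $R_n'$ has an $R_{n-2}$ minor. Consequently both have a minor in $\{R_5,R_6,R_7,R_8\}$.*

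*Proof.* Delete the edges $23$ and $34$, and contract $13$ and $24$ to vertices $x$ and $y$. The result is the square of the cycle $\dots,0,x,y,5,6,\dots$.

The triangle $xy5$ comes from the cycle $1,2,4,5,3$, which is the sum of three consecutive triangles, so it is odd. Every other consecutive triangle comes from an old one. The new rim comes from the sum of the old rim and the triangle $234$, so its parity changes. The last assertion follows by iteration. ∎

## 4. Varying one row

Let $v$ be a vertex of $G$, and let $B$ be a $(d-1)$-witness for $G-v$ with frame $q$. For each edge $e=vu$, put $z_e=\sigma_eq_u\in\mathbb R^{d-1}$. Let $T$ be the space of real vectors $t$, indexed by the edges at $v$, with $\sum_e t_ez_e=0$.

For $t\in T$, the vector $\hat t=\sum_{e=vu}t_e\sigma_e\mathbf e_u$ is orthogonal to $\ker B$. Put $y_t=B^+\hat t$ and
$$A_t=\begin{pmatrix}\hat t^TB^+\hat t&-\hat t^T\\-\hat t&B\end{pmatrix}.$$
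This matrix is PSD of nullity $d$, with frame
$$p^t_v=(1,0),\qquad p^t_u=(y_t(u),q_u)\quad(u\ne v).\tag{1}$$
If $t\ge0$, then $A_t\in S(G_t)$, where $G_t$ is obtained from $G$ by deleting the edges at $v$ with $t_e=0$.

**Lemma 8.** *If $t\in T$ is nonnegative and $\{z_e:t_e>0\}$ spans $\mathbb R^{d-1}$, then $A_t$ is a $d$-witness for $G_t$.*

*Proof.* If $Q$ annihilates $G_t$, then $Q(p_v^t,\cdot)$ vanishes on a spanning set. So $Q$ descends to a form on $\mathbb R^{d-1}$ that annihilates $G-v$ in the frame $q$. Hence $Q=0$. ∎

Now let $G$ be $d$-critical, where $d\ge2$, and let $A$ be a $d$-witness with frame $p$. By (B) we may take $B=A[V\setminus\{v\}]$. Then $A=A_\omega$, where $\omega\in T$ is the positive vector of weights at $v$. Put
$$W=\operatorname{span}\{z_e\},\qquad r_v=\dim W=\operatorname{rank}p(N[v])-1.$$
Since $\omega>0$, the vectors $z_e$ positively span $W$.

A form with $Q(p^t_v,p^t_v)=0$ can be written as
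$$Q\bigl((s,z),(s',z')\bigr)=s\varphi(z')+s'\varphi(z)+Q_0(z,z').$$
It annihilates $G$ in the frame $p^t$ exactly when $\varphi\in W^\perp$ and
$$y_t(u)\varphi(q_{u'})+y_t(u')\varphi(q_u)+Q_0(q_u,q_{u'})=0$$
for all equal or adjacent vertices $u,u'$ of $G-v$.

This is a linear system in $(\varphi,Q_0)$. The $d-1-r_v$ columns belonging to $\varphi\in W^\perp$ are linear in $\hat t$, and the other columns are constant. At $t=\omega$ the system has full column rank. Choose a maximal minor $\chi(t)$ of its matrix with $\chi(\omega)\ne0$. It has three properties.

1. $\chi$ is a homogeneous polynomial of degree $d-1-r_v$ on $T$, and it depends only on $\hat t$.
2. If $\chi(t)\ne0$, then no nonzero form annihilates $G$ in the frame $p^t$.
3. If $t\ge0$, $\chi(t)\ne0$, and $\{z_e:t_e>0\}$ spans $W$, then $t>0$.

For property 3, the spanning hypothesis implies that the same forms annihilate $G_t$ and $G$. So $A_t$ is a $d$-witness for $G_t$, and criticality gives $G_t=G$.

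Call an edge $e$ at $v$ *removable* if the vectors $z_f$ with $f\ne e$ still positively span $W$.

**Lemma 9.** *At most $d-1-r_v$ edges at $v$ are removable, and $\deg v\le d-1+r_v$.*

*Proof.* Let $e$ be removable. The vectors $t\in T$ with $t_e=0$ and all other coordinates positive form a nonempty open subset of the hyperplane $T\cap\{t_e=0\}$. By property 3, $\chi$ vanishes on this subset, and hence on the hyperplane. Different removable edges give different hyperplanes, so there are at most $\deg\chi$ removable edges.

A nonremovable edge belongs to every positively spanning subfamily. By Steinitz's theorem, at most $2r_v$ edges are nonremovable. ∎

**Proof of Theorem 2.** The bound follows from Lemma 9, since $r_v\le d-1$. For sharpness, a signed graph on at most $d$ vertices has $\nu\ge d$ exactly when the $d\times d$ zero matrix is a witness. This happens exactly when the graph contains $K_d^=$. So $K_d^=$ is $d$-critical. ∎

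**Lemma 10.** *If $u$ and $v$ are adjacent, then $p_u$ and $p_v$ are linearly independent.*

*Proof.* Both vectors are nonzero. If they are dependent, then after switching and a positive diagonal scaling we may assume $p_u=p_v$.

If some edge $e=uv$ is even, restrict the quadratic form of $A$ to the subspace $x_u=x_v$. This gives a matrix in $S(G/e)$. Otherwise $A_{uv}>0$, and we add $A_{uv}(\mathbf e_u-\mathbf e_v)(\mathbf e_u-\mathbf e_v)^T$ to $A$. This gives a matrix for the graph with the edges $uv$ deleted.

In both cases the new matrix is PSD of nullity $d$, and the frame vectors and the annihilating forms are unchanged. This contradicts criticality. ∎

**Lemma 11.** *If $d=4$ and $\deg v\ge4$, then $p(N[v])$ spans $\mathbb R^4$.*

*Proof.* By Lemma 10 every $z_e$ is nonzero, so $r_v\ge1$.

Suppose $r_v=1$. An edge $e$ is nonremovable only if no other $z_f$ points in the direction of $z_e$. So at most one edge is nonremovable. Lemma 9 then gives $\deg v\le3$, a contradiction.

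Suppose $r_v=2$, so that $\chi$ is linear. The vector $\omega$ is a sum of extreme vectors of the cone $\{t\in T:t\ge0\}$, so some extreme vector $t$ has $\chi(t)\ne0$. Its support indexes a minimal dependent family in the plane $W$, and so has size two or three. Size three contradicts property 3.

Thus the support consists of two edges $e_1=va$ and $e_2=vb$. Since $\chi(t)\neq0$, we have $\hat t\ne0$, and so $a\ne b$. Switch so that both edges are even. For the rest of the proof, $p$ denotes the frame $p^t$.

Apply (D) to $A_t$, whose $(v,v)$ entry is positive. We obtain $p_v=\alpha p_a+\beta p_b$ for some $\alpha,\beta>0$. We also obtain a PSD matrix $A'=A_t/v$ of nullity four in $S(G_0)$, where $G_0$ is $G-v$ plus an even edge $ab$.

By (1), $p_v$ and $p_a$ are independent, so $\Lambda=\operatorname{span}(p_a,p_b)$ is two-dimensional. It lies in the three-dimensional space $\Pi=\mathbb R\oplus W$, which contains $p(N[v])$. Let $\psi$ be a linear functional on $\Pi$ with kernel $\Lambda$. It vanishes on $p_v$, so it induces a nonzero functional on $W$. Since the $z_e$ positively span $W$, there are edges $f=vc$ and $f'=vc'$ with
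$$\sigma_f\psi(p_c)>0>\sigma_{f'}\psi(p_{c'}).\tag{2}$$
In particular $c,c'\notin\{a,b\}$.

Let $\mathcal Z$ be the space of forms annihilating $G_0$. Every $Q\in\mathcal Z$ vanishes on $\Lambda\times\Lambda$. So there is a linear functional $\lambda_Q$ on $\Lambda$ with
$$Q(x,y)=\lambda_Q(x)\psi(y)\qquad(x\in\Lambda,\ y\in\Pi).$$
If $\lambda_Q(p_v)=0$, then $Q$ annihilates $G$, and $Q=0$ by property 2. Hence $\dim\mathcal Z\le1$. Since $p_v=\alpha p_a+\beta p_b$, we may assume, interchanging $a$ and $b$ if necessary, that $\lambda_Q(p_a)\ne0$ for every nonzero $Q\in\mathcal Z$.

The graph $G/e_1$ contains $G_0$ as a spanning subgraph, so $A'\in\bar S(G/e_1)$. Let $Q$ satisfy the equations and inequalities of Lemma 3 for $G/e_1$. We have $\sum_{u,u'}A'_{uu'}Q(p_u,p_{u'})=0$, and every edge of $G_0$ has positive weight in $A'$. Hence $Q\in\mathcal Z$.

In $G/e_1$, the edges $f$ and $f'$ join $a$ to $c$ and $c'$. By (2), their inequalities force $\lambda_Q(p_a)=0$, so $Q=0$. Lemma 3 now gives $\nu(G/e_1)\ge4$, contradicting criticality. Therefore $r_v=3$. ∎

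A $d$-witness is in *general position* if any $d$ of its frame vectors are independent.

**Proposition 12.** *Let $G$ be $d$-critical, with a $d$-witness $A$ such that $p(N[v])$ spans $\mathbb R^d$ for every $v$. Then either $G=K_d^=$, or $G$ is simple, $d$-regular and $d$-connected and has a $d$-witness in general position.*

*Proof.* Let $n=|V|$. If $n=d$, then $A=0$ and $G=K_d^=$. Assume $n>d$.

*Connectivity.* Suppose $V$ is partitioned into $U,S,U'$, where $U$ and $U'$ are nonempty and joined by no edge. By (A) and (C), we may assume that $A[U]$ is invertible. The rows of $AP=0$ indexed by $U$ then give $p(U)\subseteq\operatorname{span}p(S)$. Since $N[v]\subseteq U\cup S$ for $v\in U$, we get $|S|\ge d$. So $G$ is $d$-connected.

*General position.* The Gram matrix of the vectors in the Lovász–Saks–Schrijver theorem is a PSD matrix $A^*\in\mathcal L(G)$ of rank $n-d$ whose principal minors of order $n-d$ are all nonzero. By (A), any $d$ of its frame vectors form a basis. Its entries need not have the required signs. We use it to perturb $A$, by successive projections in the spirit of [7].

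Number the vertices $1,\dots,n$ so that $p_{n-d+1},\dots,p_n$ form a basis. Define a rational map $\rho$ from $\mathcal L(G)$ to itself as follows. Given $M$, keep its leading block of order $n-d$. Then, for $j=n-d+1,\dots,n$ in turn, perform two steps.

- Project the part of column $j$ above the diagonal orthogonally onto the space of vectors that are supported on $N(j)$ and orthogonal to the kernel of the current leading block of order $j-1$. Change row $j$ symmetrically.
- Choose the entry $(j,j)$ so that the leading block of order $j$ has rank $n-d$.

When the initial block is invertible, the kernel in the first step has a unique basis that restricts to the standard basis on the coordinates $n-d+1,\dots,j-1$. This basis is rational in $M$. If $P_j$ is its restriction to the earlier neighbours of $j$, the projection is $I-P_j(P_j^TP_j)^{-1}P_j^T$. So $\rho$ is regular wherever the initial block is invertible and every $P_j$ has full column rank.

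For both $A$ and $A^*$, the frame vectors of each closed neighbourhood span $\mathbb R^d$, and hence span every quotient of it. By (A) and induction on $j$, the map $\rho$ is regular at both matrices and fixes them.

The product of the principal minors of order $n-d$ of $\rho(M)$ is therefore a rational function that is nonzero at $A^*$. So it is nonzero for some $M$ arbitrarily close to $A$. For such $M$, the matrix $\rho(M)$ is close to $A$, has rank $n-d$, and has a positive definite block of that order. It is thus a $d$-witness, and by (A) it is in general position.

*Degrees.* Use this witness in the construction at the start of the section. Any $d-1$ of the vectors $q_u$ are independent. Since $|N(v)|\ge d$, some $t\in T$ has $\hat t\ne0$. By perturbing $\omega$ we can choose such a $t$ with $t>0$.

Cancelling parallel edges gives a nonzero nonnegative vector in $T$ that uses at most one edge to each neighbour of $v$. Take such a vector with minimal support. The support indexes a minimal dependent family, so it consists of exactly $d$ edges, whose vectors span $\mathbb R^{d-1}$. By Lemma 8 and criticality, these are all the edges at $v$. ∎

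## 5. Varying two rows

Throughout this section, $G$ is 4-critical, simple and 4-regular, and $A$ is a 4-witness in general position. Fix nonadjacent vertices $v,w$, and put $H=G-v-w$ and $C=A[V(H)]$. Then $C$ is a 2-witness for $H$, and its frame vectors $q_u\in\mathbb R^2$ are pairwise independent.

Let $T_v$ be the two-dimensional space of vectors $t\in\mathbb R^{V(H)}$ that are supported on $N(v)$ and orthogonal to $\ker C$. Consider the pointed cone in $T_v$ defined by $\sigma_{vu}t_u\ge0$ for $u\in N(v)$. The vector $t^\circ=(-A_{uv})_{u\in V(H)}$ lies in its interior. So the cone has two extreme rays, generated by vectors $t_1,t_2$. By pairwise independence, their supports are two different three-element subsets of $N(v)$. Let $e_i$ be the edge from $v$ to its neighbour outside $\operatorname{supp}t_i$.

Define $T_w$, the vectors $s^\circ,s_1,s_2$, and the edges $f_1,f_2$ in the same way at $w$.

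**Lemma 13.** *After possibly interchanging $s_1$ and $s_2$, there are sets $Z_1,Z_2\subseteq V(H)$ of size at most two such that $Z_i\cup\{e_i,f_i\}$ meets every $v$–$w$ path, for $i=1,2$.*

*Proof.* Consider the $2\times2$ matrix $g$ with entries $g_{ij}=t_i^TC^+s_j$.

*Step 1: no row or column of $g$ has both a positive and a negative entry.* By symmetry it suffices to treat rows. Suppose $g_{i1}g_{i2}<0$. Choose a positive combination $s$ of $s_1,s_2$ with $t_i^TC^+s=0$. Its support is $N(w)$.

By Lemma 8, adding $v$ to $C$ with column $-t_i$ gives a 3-witness for $G-w-e_i$. Its frame vectors on $H$ are $((C^+t_i)_u,q_u)$. The linear dependencies among the four frame vectors on $N(w)$ form the space
$$\{s'\in T_w:t_i^TC^+s'=0\}=\mathbb Rs .$$
So these four vectors span $\mathbb R^3$. By Lemma 8 again, adding $w$ with column $-s$ gives a 4-witness for $G-e_i$, a contradiction.

*Step 2: two entries of $g$ vanish, and this persists under perturbation.* Since $A_{vw}=0$ and $\operatorname{rank}A=\operatorname{rank}C$, we have $(t^\circ)^TC^+s^\circ=0$. Also $g\ne0$. Otherwise every vector of $T_w$ would be a dependency among the four frame vectors of $A[V\setminus\{w\}]$ on $N(w)$, and these span $\mathbb R^3$.

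So $g$ has both a positive and a negative entry. By Step 1, after relabelling,
$$g_{12}g_{21}<0,\qquad g_{11}=g_{22}=0.$$

Let $C'$ be any 2-witness for $H$ close to $C$. The corresponding vectors $t_i',s_j'$ can be chosen close to $t_i,s_j$, with the same supports and signs. The Moore–Penrose inverse is continuous at constant rank, so the strict inequality persists. Step 1 applies equally to $C'$. Therefore
$$(t_i')^T(C')^+s_i'=0\qquad(i=1,2).\tag{3}$$

*Step 3: a determinant vanishes identically.* Fix $i$. Put $S=\operatorname{supp}t_i$ and $S'=\operatorname{supp}s_i$, and let bars denote complements in $V(H)$. By (A), $C[\bar S]$ is positive definite. Its Schur complement in $C$ is a positive multiple of $t_it_i^T$, restricted to $S$. This is a $3\times3$ matrix of rank one with no zero entry.

Let $M\in\mathcal L(H)$ be close to $C$, and let $(m_{jk})$ be the corresponding Schur complement. Change the three diagonal entries of $M$ on $S$ so that $m_{jj}=m_{jk}m_{jl}/m_{kl}$ whenever $\{j,k,l\}=S$. The Schur complement becomes PSD of rank one. So the resulting matrix $C'$ is a 2-witness close to $C$.

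The space of vectors $y$ such that $C'y$ vanishes outside $S$ has dimension three. It is spanned by $\ker C'$ and $(C')^+t_i'$, so by (3) it is orthogonal to $s_i'$. Its restriction to the three coordinates in $S'$ is therefore not injective. Hence it contains a nonzero vector vanishing on $S'$, which means that $\det C'[\bar S,\bar S']=0$.

This submatrix contains none of the changed entries. So $\det M[\bar S,\bar S']=0$ for all $M$ near $C$, and hence for all $M\in\mathcal L(H)$.

*Step 4: the cut.* Suppose that $H$ has three disjoint $S$–$S'$ paths, where one-vertex paths are allowed. Let $M$ be the direct sum of the ordinary Laplacians of these paths and an identity matrix on the remaining vertices.

Suppose $y$ vanishes on $S'$ and $My$ vanishes outside $S$. Then $y$ vanishes off the paths, and working back along each path from its end in $S'$ gives $y=0$. So $\det M[\bar S,\bar S']\ne0$, contrary to Step 3.

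By Menger's theorem, some set $Z_i$ of at most two vertices meets every $S$–$S'$ path in $H$. This set has the required property. ∎

## 6. The cuts force a squared cycle

The next lemma concerns unsigned graphs.

**Lemma 14.** *Let $G$ be a simple, 4-regular, 4-connected graph on $n\ge7$ vertices. Suppose that for each nonadjacent pair $v,w$ we are given distinct edges $e_1,e_2$ at $v$, distinct edges $f_1,f_2$ at $w$, and sets $Z_1,Z_2\subseteq V\setminus\{v,w\}$ of size at most two, such that each $D_i=Z_i\cup\{e_i,f_i\}$ meets every $v$–$w$ path. Then $G\cong C_n^2$, and $e_1,e_2$ are always the two chords at $v$.*

*Proof.* We first note:

> $(\ast)$ If exactly four edges leave a vertex set $U$, then either $|U|=1$ or these edges have four distinct ends in $U$.

Indeed, counting degrees gives $4|U|-4\le|U|(|U|-1)$, so $|U|=1$ or $|U|\ge4$. In the second case, three or fewer ends would form a vertex cut.

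*Step 1: uncrossing the cuts.* Fix a nonadjacent pair $v,w$ and four internally disjoint $v$–$w$ paths. Each $D_i$ consists of exactly one element from each path. Let $X_i$ be the vertex set of the component of $G-D_i$ containing $v$, and put $Y_i=V\setminus(X_i\cup Z_i)$. The only edges between $X_i$ and $Y_i$ are $e_i$ and $f_i$. On each path, the vertices before the element of $D_i$ lie in $X_i$, and those after it lie in $Y_i$.

Write $e_1=va$, $e_2=vb$ and $N(v)=\{a,b,c,d\}$. On each of the paths starting with $vc$ and $vd$, the first element of $D_1\cup D_2$ is a vertex, because $f_1\ne f_2$. These two vertices form the set
$$Z^-=(Z_1\cup Z_2)\setminus(Y_1\cup Y_2).$$

Put $U=(X_1\cap X_2)\setminus\{v\}$. An edge from $U$ to $Y_1$ must be $f_1$. It then ends at $w\in Y_2$, so it is also $f_2$, which is impossible. The same holds for $Y_2$. Hence every neighbour of $U$ outside $U$ lies in $Z^-\cup\{v\}$, and 4-connectivity gives $U=\emptyset$. It follows that $Z^-=\{c,d\}$.

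Symmetrically, $Y_1\cap Y_2=\{w\}$ and $(Z_1\cup Z_2)\setminus(X_1\cup X_2)=\{c',d'\}$, where $c',d'$ are the neighbours of $w$ not on $f_1,f_2$.

Let $h_i$ take the values $0,1,2$ on $X_i,Z_i,Y_i$, respectively. Partition the vertices of $H=G-v-w$ into
$$L=\{h_1>h_2\},\qquad L'=\{h_1<h_2\},\qquad Z=\{h_1=h_2\}=\{c,d\}\cap\{c',d'\}.$$
Then $a\in L$ and $b\in L'$. Likewise, one of $f_1,f_2$ joins $w$ to $L$, and the other joins $w$ to $L'$.

Each $h_i$ changes by at most one along an edge of $H$. So on the ends of an $L$–$L'$ edge, $(h_1,h_2)$ takes the values $(1,0),(0,1)$ or the values $(2,1),(1,2)$. Such an edge is therefore $cd$ or $c'd'$. There are two possibilities.

**Type I: $Z\ne\emptyset$.** There are no $L$–$L'$ edges. By 4-connectivity, $Z=\{c,d\}=\{c',d'\}$, and each of $v,w,c,d$ has neighbours in both $L$ and $L'$. So $vcwd$ is an induced 4-cycle, and each of its vertices has exactly one neighbour in $L$ and one in $L'$.

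**Type II: $Z=\emptyset$.** Since $H$ is 2-connected, both $cd$ and $c'd'$ are $L$–$L'$ edges, and $L$ and $L'$ induce connected graphs. We call $cd$ and $c'd'$ the *cut edges* of the pair. They are disjoint, so neither lies in a triangle of $H$. One forms a triangle with $v$, and the other forms a triangle with $w$. Each of $v,w$ has two neighbours in $L$ and two in $L'$.

*Step 2: Type I does not occur.* Suppose it does. Since $n\ge7$, we may assume $|L|\ge2$. By $(\ast)$, the neighbours of $v,w,c,d$ in $L$ are distinct. Let $x$ be the neighbour of $w$ in $L$. It is adjacent to none of $v,b,c,d$. So $v$ and $x$ are nonadjacent and have at most one common neighbour, and this pair has Type II.

Hence some edge inside $N(v)$ lies in no triangle of $G-v-x$. The only possible edges inside $N(v)$ are $bc$ and $bd$. If either is present, then $(\ast)$ gives $L'=\{b\}$. But then that edge forms a triangle with $w$, a contradiction.

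*Step 3: each neighbourhood induces a path.* All nonadjacent pairs now have Type II. Keep the notation of Step 1, with $a,c\in L$ and $b,d\in L'$. Since the cut edges are disjoint, $ad$ and $bc$ are not edges.

We claim that $ac$ is an edge. Suppose not, and consider the cut edges of the pair $c,a$. Let $\varepsilon$ be the one forming a triangle with $c$, and $\varepsilon'$ the one forming a triangle with $a$.

If $v$ and $d$ lie on different sides of this cut, then $vd$ is a cut edge. It is not $\varepsilon'$, since $a$ is not adjacent to $d$. So $\varepsilon=dv$.

Otherwise $v$ and $d$ are the two neighbours of $c$ on one side, and $\varepsilon$ joins one of them to a neighbour of $c$ outside $\{v,d\}$. The only common neighbour of $c$ and $v$ is $d$. The only possible common neighbours of $c$ and $d$ are $v$ and $w$. So $\varepsilon=dw$.

In either case $\varepsilon=dz$ with $z\in\{v,w\}$. Since $L'$ is connected and contains two neighbours of $z$, the edge $\varepsilon$ lies on a cycle within $L'\cup\{z\}$. This cycle avoids $a$ and $c$, so it also contains $\varepsilon'$. As $\varepsilon'$ is disjoint from $\varepsilon$, both its ends lie in $L'$. Thus $a$ has two neighbours in $L'$, contradicting the disjointness of the $L$–$L'$ edges. This proves the claim. By symmetry, $bd$ is an edge too.

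If $ab$ were an edge, it would be $c'd'$. Exactly four edges would then leave $V\setminus N[v]$, two of them at $w$, and $(\ast)$ would give $n=6$. So $N(v)$ induces the path $a,c,d,b$, and $e_1,e_2$ join $v$ to its ends. This holds for every $v$, since every vertex has a non-neighbour.

*Step 4: identifying $G$.* An edge $vu$ lies in two triangles exactly when $u$ is an inner vertex of the path $N(v)$. These edges therefore form a 2-factor. The two neighbours of any vertex in this 2-factor are adjacent in $G$.

A 4-cycle in the 2-factor would give a $K_4$, and hence a triangle in a neighbourhood. If the 2-factor contained a triangle $vcd$, then $a$ would be an end of both paths $N(v)$ and $N(c)$. So $\{v,c\}$ would be a component of the graph induced on $N(a)$, which is impossible.

Thus a cycle of the 2-factor has length at least five. Its square is a 4-regular subgraph of the connected graph $G$, and so equals $G$. The edges $e_1,e_2$ are not in the 2-factor, so they are the chords at $v$. ∎

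**Proposition 15.** *Every 4-critical signed graph of minimum degree at least four is one of $K_4^=$, $R_5$, $R_6$, or is $R_n$ or $R_n'$ for some $n\ge7$.*

*Proof.* Assume $G\ne K_4^=$. By Lemma 11 and Proposition 12, $G$ is simple, 4-regular and 4-connected, and has a 4-witness $A$ in general position. Let $n=|V|$.

If $n=5$, then $A=xx^T$ for a vector $x$ with no zero entry. Switching makes $x$ positive, so $G=K_5^o=R_5$.

If $n=6$, then the underlying graph is the octahedron. The matrix $A$ is the Gram matrix of six vectors in $\mathbb R^2$, which are orthogonal exactly on the three nonadjacent pairs. In particular, no two are parallel. After switching and relabelling, their angles satisfy $0\le\theta_0<\dots<\theta_5<\pi$, with $\theta_{i+3}=\theta_i+\pi/2$ for $i=0,1,2$. The even edges are then exactly $04$, $05$ and $15$. So $G=R_6$.

If $n\ge7$, then Lemmas 13 and 14 show that the underlying graph is $C_n^2$. Apply Section 5 with $v=0$ and $w=3$, after switching so that all edges at $0$ are even. Since $e_1,e_2$ are the chords at $0$, one of $t_1,t_2$ has support $\{-1,1,2\}$, and it is positive there.

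The neighbours of vertex $1$ in $H$ are $-1$ and $2$. So column $1$ of $C$ is also a dependency among $q_{-1},q_1,q_2$, and is therefore a multiple of that vector. Since $C_{11}>0$, we get $C_{12}>0$. Hence the edge $12$ is odd, and so is the triangle $012$.

The same argument applies to every consecutive triangle. So $G$ is $R_n$ or $R_n'$. ∎

## 7. Proof of Theorem 1

By Lemma 6 and minor-monotonicity, a signed graph with a minor in $\mathcal F$ has $\nu\ge4$.

Conversely, suppose that some signed graph has $\nu\ge4$ and no minor in $\mathcal F$. By Lemmas 5 and 6, some such graph is 4-critical with minimum degree at least four. Proposition 15 and Lemma 7 give it a minor in $\mathcal F$, a contradiction.

It remains to prove that all nine graphs are 4-critical. By the equivalence just proved, it suffices to show that no member of $\mathcal F$ is a proper minor of another.

The graph $R_5$ has ten edges, fewer than any other member. The graphs $F_4,\dots,F_8,R_6$ have twelve edges each. They are planar, since they arise from the cube by $Y\Delta$-transformations, so they have no $R_5$ minor. This leaves the proper minors of $R_7$ and $R_8$.

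We claim that $\nu(R_n-e)\le3$ for $n\in\{7,8\}$ and every edge $e$. By symmetry there are two cases.

- **$e=02$.** Suppose a kernel vector of a matrix in $S(R_n-e)$ vanishes at $1,2,3$. Rows $2,3,\dots,n-2$ successively force all its other coordinates to vanish. So the nullity is at most three.
- **$e=01$.** Delete the vertices $3$ and $n-2$. What remains consists of three internally disjoint paths from $2$ to $n-1$: one through $0$, one through $1$, and one through $4$ (and $5$, if $n=8$). The first two form the sum of two consecutive triangles. The first and third form the sum of the rim and three consecutive triangles. So every cycle is even, and this graph has $\nu\le1$. By (B), $\nu(R_n-e)\le3$.

Consequently, a member of $\mathcal F$ that is a proper minor of $R_n$, for $n\in\{7,8\}$, arises by contracting a forest with no edge deleted. It then has all degrees even and satisfies $|E|-|V|=n$. The only possibility is $K_4^=$ as a contraction of $R_8$.

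A contracted tree on $k$ vertices gives a vertex of degree $2k+2$, so the forest would be a perfect matching. Every perfect matching of $C_8^2$ has two edges that together cover four consecutive vertices. This is clear if it contains no chord. If it contains $\{i-1,i+1\}$, then $i$ is matched to $i\pm2$. Four consecutive vertices span five edges, so the contraction has three parallel edges and is not $K_4^=$. This completes the proof. ∎

**The earlier characterizations.** The method also gives the main theorem of [2] without a decomposition theorem. The set $\{K_3^=,K_4^o\}$ is the $\Delta Y$-closure of $K_3^=$, so both members have $\nu\ge3$ by Lemma 4. By Lemma 5 it then suffices to consider a 3-critical graph of minimum degree at least four. Lemma 9 gives $r_v=2$ for every $v$, and Proposition 12 shows that the graph is $K_3^=$.

The unsigned theorem of [5] follows from Theorem 1. The unsigned parameter is the maximum of $\nu$ over all signings, and by Lemma 7 the underlying graphs of $R_7$ and $R_8$ contain $K_5$ and the octahedron, respectively, as minors.

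## References

1. M. Arav, F. J. Hall, Z. Li and H. van der Holst, The inertia set of a signed graph, *Linear Algebra Appl.* 439 (2013); arXiv:1208.5285.
2. M. Arav, F. J. Hall, Z. Li and H. van der Holst, A graph minors characterization of signed graphs whose signed Colin de Verdière parameter ν is two, arXiv:1209.4628 (2012).
3. M. Arav, F. S. Dahlgren and H. van der Holst, Progress on a characterization of signed graphs $(G,\Sigma)$ with $\nu(G,\Sigma)\le3$, AMS meeting abstract 1146-15-516.
4. C. Davis, Theory of positive linear dependence, *Amer. J. Math.* 76 (1954), 733–746.
5. H. van der Holst, Graphs with magnetic Schrödinger operators of low corank, *J. Combin. Theory Ser. B* 84 (2002), 311–339.
6. H. van der Holst, Some signed graphs $(G,\Sigma)$ with $\nu(G,\Sigma)\le3$, AMS meeting abstract 1163-15-1526 (2020).
7. L. Lovász, M. Saks and A. Schrijver, Orthogonal representations and connectivity of graphs, *Linear Algebra Appl.* 114/115 (1989), 439–454; correction, 313 (2000), 101–105.
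8. R. Oba and S. Tanigawa, Super stable tensegrities and the Colin de Verdière number ν, arXiv:2212.04556.
9. S. Tanigawa, The signed positive semidefinite matrix completion problem for odd-$K_4$ minor free signed graphs, arXiv:1603.08370.
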